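\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Massey products and the rank of the cup-product]{Massey products in pro-$p$ groups\\ and the rank of the cup-product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated pro-$p$ group with $s$ defining relations, and let $\varrho$ be the least rank of a non-trivial component of its cup-product. We prove that $G$ has the $n$-Massey vanishing property for all $n\geq4$ if $\varrho\geq3s$, and for all $n\geq s+3$ if $\varrho>2s$. The threshold $2s$ is sharp. If $\varrho\geq 6s$, the vanishing of a Massey product of any length is decided by a system of linear equations. We apply these methods to the question of Blumer and Quadrelli on Massey products in a Demushkin group with an additional commutator relation. We answer it positively in every length for groups with at least ten generators, and in length five for the whole family. For $p$ odd, none of these groups has the strong $6$-Massey vanishing property.
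\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be a prime and let $G$ be a pro-$p$ group. To classes $\alpha_1,\ldots,\alpha_n$ in $\rmH^1(G,\F_p)$ one attaches their {\sl $n$-fold Massey product}
\[
\langle\alpha_1,\ldots,\alpha_n\rangle\subseteq\rmH^2(G,\F_p).
\]
It is {\sl defined} if it is non-empty, and it {\sl vanishes} if it contains $0$. It can be defined only if
\begin{equation}\label{eq:cup}
\alpha_h\smallsmile\alpha_{h+1}=0\qquad\text{for }1\leq h<n.
\end{equation}
For $n\geq3$, the group $G$ has the {\sl $n$-Massey vanishing property} if all defined $n$-fold products vanish. It has the {\sl strong} $n$-Massey vanishing property if \eqref{eq:cup} already implies vanishing.

Interest in these properties comes from Galois theory. Min\'a\v{c} and T\^an conjectured that maximal pro-$p$ Galois groups of fields containing a primitive $p$-th root of unity have the $n$-Massey vanishing property for all $n\geq 3$ (see \cite{mt:conj}). This is true for local fields and for number fields (see \cite{mt:Massey,HW}), while counterexamples for odd $p$ have recently been announced (see \cite{counter} and the references therein). On the group-theoretic side, Demushkin groups have the strong property in every length (see \cite{ps}). For groups with only slightly different presentations, the available results mostly concern short products (see, e.g., \cite{q:two,q:chase,BQ}).

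Blumer and Quadrelli studied two such families in \cite{BQ}. Let $d\geq2$, and let $q=p^k$ with $k\geq1$, and $k\geq2$ if $p=2$. The family $\calF_1$ consists of the pro-$p$ groups
\[
\left\langle\:x_1,y_1,\ldots,x_d,y_d\:\mid\:[x_1^q,y_1][x_2,y_2]\cdots[x_d,y_d]=1\:\right\rangle.
\]
The family $\calF_2$, in which $q=0$ is allowed as well, consists of the pro-$p$ groups
\begin{equation}\label{eq:F2}
\left\langle\:x_1,y_1,\ldots,x_d,y_d\:\mid\:x_1^q[x_1,y_1]\cdots[x_d,y_d]=[z_1,z_2]=1\:\right\rangle,
\end{equation}
where $z_1,z_2$ are generators taken from two different pairs $\{x_i,y_i\}$. They asked the following (see \cite[Question~5.13]{BQ}).

\begin{question}\label{q:BQ}
Do the groups in $\calF_2$ have the $n$-Massey vanishing property for all $n\geq3$?
\end{question}

The earlier results on these families are as follows.
\begin{itemize}
\item[(a)] The groups in $\calF_1$ have a strong form of $n$-Massey vanishing for $n\leq q$ (see \cite[Prop.~1.3]{BQ}).
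\item[(b)] The groups in $\calF_2$ have the $n$-Massey vanishing property for $n=3,4$. In any length, a defined product vanishes if $\alpha_1$ or $\alpha_n$ is non-zero on some $z_i$, or if all the $\alpha_h$ are zero on the same $z_i$ (see \cite[Prop.~5.10--5.12]{BQ}).
\item[(c)] Palaisti reduced Question~\ref{q:BQ} to the removal of the obstruction coming from the relator $[z_1,z_2]$. She proved that a defined $5$-fold product vanishes if each of $\alpha_2,\alpha_3,\alpha_4$ is non-zero on some $z_i$, and left six types of $5$-fold products open (see \cite{pal}).
\end{itemize}

In this paper we show that long Massey products are controlled by one numerical invariant of the cup-product, provided it is large enough. If $G$ is finitely generated and $s=\dim\rmH^2(G,\F_p)$ is finite and positive, put
\[
\varrho(G)=\min_{\lambda\neq0}\ \rk\big((\alpha,\beta)\longmapsto\lambda(\alpha\smallsmile\beta)\big),
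\]
where $\lambda$ runs over the linear forms on $\rmH^2(G,\F_p)$. Our first result makes no assumption on the terms of higher degree in the relations of $G$.

\begin{thm}\label{thm:A}
Let $G$ and $s$ be as above, and let $n\geq4$. If
\[
(n-3)\,(\varrho(G)-2s)\geq s,
\]
then $G$ has the $n$-Massey vanishing property. In particular, a one-relator pro-$p$ group whose cup-product has rank at least $3$ has this property for all $n\geq4$.
\end{thm}

If $\varrho(G)=2s$, the property may fail in any prescribed length (see Proposition~\ref{prop:sharp}).

A larger rank gives more. Let $\U_{n+1}$ be the group of upper unitriangular matrices of size $n+1$ over $\F_p$. Let $\U_{(4)}$ be the normal subgroup of those matrices whose first three superdiagonals are zero.

\begin{thm}\label{thm:B}
Let $G$ and $s$ be as above, with $\varrho(G)\geq6s$, and let $n\geq3$.
\begin{itemize}
\item[(i)] The product $\langle\alpha_1,\ldots,\alpha_n\rangle$ vanishes if, and only if, there is a homomorphism $G\to\U_{n+1}/\U_{(4)}$ with first superdiagonal $\alpha_1,\ldots,\alpha_n$.
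\item[(ii)] If $s=1$ and $G$ has the strong $5$-Massey vanishing property, then $G$ has the strong $n$-Massey vanishing property.
\end{itemize}
\end{thm}

Once \eqref{eq:cup} holds, the condition in (i) is the solvability of a linear system. For the first family we deduce the following.

\begin{cor}\label{cor:F1}
A group in $\calF_1$ has the $n$-Massey vanishing property for all $n\geq3$ if, and only if, $d\geq3$. If $d\geq4$, it has the strong $n$-Massey vanishing property for all $n\geq3$.
\end{cor}

The groups in $\calF_2$ have $s=2$ and $\varrho(G)=2$, so neither theorem applies to them. We treat them with a relative version of Theorem~\ref{thm:B}, combined with a rank count for commuting matrices.

\begin{thm}\label{thm:C}
Let $G$ be a group in $\calF_2$.
\begin{itemize}
\item[(i)] If $d\geq5$, then $G$ has the $n$-Massey vanishing property for all $n\geq3$.
\item[(ii)] For every $d\geq2$, $G$ has the $5$-Massey vanishing property.
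\item[(iii)] If $p$ is odd, then $G$ does not have the strong $6$-Massey vanishing property.
\end{itemize}
\end{thm}

Part (i) answers Question~\ref{q:BQ} for $d\geq5$. This condition is automatic if $p\geq11$ and the underlying Demushkin group is the maximal pro-$p$ Galois group of a $p$-adic field $\K$, since then $2d=[\K:\Q_p]+2\geq p+1$. Part (ii) settles all the $5$-fold cases left open in \cite{pal}. We do not settle Question~\ref{q:BQ} when $d\in\{2,3,4\}$ and $n\geq6$.

The proofs rest on Dwyer's description of Massey products by unitriangular representations (see \cite{dwyer}). For Theorem~\ref{thm:A} we vary the first row and the last column of such a representation together, and we apply the classical bound for character sums of bilinear forms. For Theorem~\ref{thm:B} we solve the relations by triangular elimination. An elimination with pivots on the first superdiagonal is used for commutator equations in \cite[\S~2.3]{q:massey} (see also \cite[\S~4]{ps}). In our setting the first superdiagonal may supply no pivots, so we construct them on the second one as the elimination proceeds.

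\section{Massey products and relations}\label{sec:prelim}

Homomorphisms are continuous, presentations are pro-$p$ presentations, and $[x,y]=x^{-1}y^{-1}xy$. We write $I$ for the identity matrix and $E_{ij}$ for the matrix units.

\subsection{Unitriangular representations}

Let $\bar\U_{n+1}$ be the quotient of $\U_{n+1}$ by its center $I+\F_pE_{1,n+1}$. We use Dwyer's theorem in the following form (see \cite{dwyer}, and \cite{mt:Massey} for profinite groups).

\begin{prop}\label{prop:dwyer}
The product $\langle\alpha_1,\ldots,\alpha_n\rangle$ is defined, respectively vanishes, if and only if there is a homomorphism from $G$ to $\bar\U_{n+1}$, respectively to $\U_{n+1}$, whose $(h,h+1)$-entry is $\alpha_h$ for all $h$.
\end{prop}

We also need the following special case of \cite[Thm.~1.2]{q:massey}. For Demushkin groups it is \cite[Thm.~3.5]{ps}.

\begin{prop}\label{prop:known}
Let $d\geq1$, let $q$ be as in \eqref{eq:F2}, and let $D$ be the Demushkin group with relator $x_1^q[x_1,y_1]\cdots[x_d,y_d]$. The free pro-$p$ product of $D$ with a finitely generated free pro-$p$ group has the strong $n$-Massey vanishing property for all $n\geq3$.
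\end{prop}

\subsection{Arrays}\label{ssec:arrays}

Let $F$ be the free pro-$p$ group on $x_1,\ldots,x_m$, and let $r_1,\ldots,r_s$ lie in its Frattini subgroup $\Phi(F)$. Let $G$ be the group they present, and put
\[
V=\mathrm{Hom}(F,\F_p)=\rmH^1(G,\F_p),
\]
with dual basis $x_1^\ast,\ldots,x_m^\ast$. Under the Magnus map $x_a\mapsto1+X_a$ to the ring of non-commutative power series over $\F_p$, each $r_l-1$ has only terms of degree at least $2$. We read a monomial $X_{a_1}\cdots X_{a_k}$ as the multilinear form
\[
(v_1,\ldots,v_k)\longmapsto v_1(x_{a_1})\cdots v_k(x_{a_k})
\]
on $V$. The parts of degree $k$ of the relators then give a $k$-linear map
\[
M_k\colon V^k\longrightarrow\F_p^s,\qquad k\geq2.
\]
We write $B=M_2$. If the presentation is minimal, then $\rmH^2(G,\F_p)\simeq\F_p^s$ in such a way that $B$ is the cup-product (cf.\ \cite[Prop.~3.9.13]{nsw}). In all cases $B(v,w)=-B(w,v)$.

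An {\sl array} is a family $e=(e_{ij})_{1\leq i<j\leq n+1}$ of elements of $V$. It determines a homomorphism
\[
F\longrightarrow\U_{n+1},\qquad x_a\longmapsto I+\sum_{i<j}e_{ij}(x_a)E_{ij},
\]
and every homomorphism arises in this way. The $(i,j)$-entries of the images of the relators form the vector
\begin{equation}\label{eq:R}
R_{ij}(e)=\sum_{k\geq2}\ \sum_{i=i_0<i_1<\cdots<i_k=j}M_k(e_{i_0i_1},\ldots,e_{i_{k-1}i_k})\in\F_p^s.
\end{equation}
It involves only the $e_{ab}$ with $i\leq a<b\leq j$ and $(a,b)\neq(i,j)$.

When a sequence $\alpha_1,\ldots,\alpha_n$ is given, arrays are always required to satisfy $e_{h,h+1}=\alpha_h$. Then $R_{h,h+1}=0$, $R_{h,h+2}=B(\alpha_h,\alpha_{h+1})$, and
\begin{equation}\label{eq:R3}
R_{h,h+3}=B(\alpha_h,e_{h+1,h+3})+B(e_{h,h+2},\alpha_{h+2})+M_3(\alpha_h,\alpha_{h+1},\alpha_{h+2}).
\end{equation}
We call an array {\sl defining} if it induces a homomorphism $G\to\bar\U_{n+1}$, that is, if $R_{ij}=0$ for $(i,j)\neq(1,n+1)$. An array induces a homomorphism $G\to\U_{n+1}$ if and only if all the $R_{ij}$ are zero. It induces a homomorphism $G\to\U_{n+1}/\U_{(4)}$ if and only if $R_{ij}=0$ for $j-i\leq3$.

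\subsection{Bilinear forms}

We shall repeatedly use the following elementary fact. If a bilinear form on $W\times W'$ is restricted to subspaces of codimensions $c$ and $c'$, then its rank drops by at most $c+c'$. The next lemma is a standard character sum estimate.

\begin{lem}\label{lem:bilinear}
Let $L,L'$ be finite $\F_p$-vector spaces, and let
\[
P(u,v)=c+f(u)+f'(v)+\beta(u,v)
\]
be a map $L\times L'\to\F_p^s$, with $f,f'$ linear and $\beta$ bilinear. If $\rk(\lambda\beta)\geq s$ for every non-zero linear form $\lambda$ on $\F_p^s$, then $P$ has a zero.
\end{lem}

\begin{proof}
Let $\chi$ be a non-trivial complex character of $\F_p$, and let $S_\lambda$ be the mean value of $\chi(\lambda P(u,v))$. The proportion of zeros of $P$ is $p^{-s}\sum_\lambda S_\lambda$, and $S_0=1$.

Let $\lambda\neq0$. For fixed $u$, the mean over $v$ is zero unless $\lambda\beta(u,\cdot)=-\lambda f'$. This equality holds for a proportion at most $p^{-s}$ of the vectors $u$. Thus $|S_\lambda|\leq p^{-s}$, and $\sum_\lambda S_\lambda\geq1-(p^s-1)p^{-s}>0$.
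\end{proof}

\section{Cup-products of large rank}\label{sec:rank}

\subsection{Proof of Theorem~\ref{thm:A}}

Fix a minimal presentation of $G$, and let $e$ be a defining array for $\alpha_1,\ldots,\alpha_n$. Given $u=(u_3,\ldots,u_{n-1})$ and $v=(v_3,\ldots,v_{n-1})$ in $V^{n-3}$, replace
\[
e_{1k}\ \text{ by }\ e_{1k}+u_k,\qquad e_{k,n+1}\ \text{ by }\ e_{k,n+1}+v_k\qquad(3\leq k\leq n-1).
\]
This changes neither the first superdiagonal nor the $R_{ij}$ with $2\leq i<j\leq n$.

For $j\leq n$, the change in $R_{1j}$ is a linear function of $u$, and it is zero if $j\leq3$. Hence the $u$ which preserve the equations $R_{1j}=0$, $j\leq n$, form a subspace $L$ of codimension at most $s(n-3)$. In the same way, the $v$ which preserve the equations $R_{i,n+1}=0$, $i\geq2$, form a subspace $L'$ of codimension at most $s(n-3)$. For $(u,v)\in L\times L'$ the new array is defining.

Each summand of $R_{1,n+1}$ in \eqref{eq:R} has exactly one argument from the first row and exactly one from the last column, and these two arguments are distinct. So the new value of $R_{1,n+1}$ is a map $P(u,v)$ as in Lemma~\ref{lem:bilinear}. Its bilinear part has the shape
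\[
\beta(u,v)=\sum_{k=3}^{n-1}B(u_k,v_k)+\sum_{3\leq k<l\leq n-1}\beta_{kl}(u_k,v_l).
\]
For $\lambda\neq0$, the form $\lambda\beta$ is block triangular, with $n-3$ diagonal blocks equal to $\lambda B$. Its rank is therefore at least $(n-3)\varrho(G)$. Its restriction to $L\times L'$ has rank at least
\[
(n-3)\varrho(G)-2s(n-3)\geq s.
\]
By Lemma~\ref{lem:bilinear}, some $(u,v)\in L\times L'$ gives $R_{1,n+1}=0$. By Proposition~\ref{prop:dwyer}, the Massey product vanishes.\qed

\subsection{The threshold}

For $n=5$ the following lemma appears in \cite[\S~5]{pal}. A non-vanishing $4$-fold product of the kind used in Proposition~\ref{prop:sharp} appears in \cite[Rem.~5.10]{q:two}.

\begin{lem}\label{lem:rigid}
Let $n\geq3$, and let $P,Q$ be strictly upper triangular matrices of size $n+1$ over a field. Suppose that the first superdiagonal of $P$ is $(0,1,\ldots,1,0)$. If $PQ-QP=cE_{1,n+1}$, then $c=0$.
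\end{lem}

\begin{proof}
Let $b_1,\ldots,b_{n+1}$ be the standard basis, and let $W_k$ be the span of $b_1,\ldots,b_k$. Then $PW_2=0$, and $P$ induces an isomorphism $W_n/W_2\to W_{n-1}/W_1$. As $Pb_{n+1}\in W_{n-1}$, there is $b\in b_{n+1}+W_n$ with $Pb\in W_1$. Then $QPb=0$, and so $PQb=cb_1$. Since $Qb\in W_n$, it follows that $Qb\in W_2$. Hence $PQb=0$.
\end{proof}

\begin{prop}\label{prop:sharp}
Let $n\geq3$.
\begin{itemize}
\item[(i)] Let $w$ be an element of the free pro-$p$ group on $t_1,t_2$. Suppose that the Magnus expansion of $w-1$ starts in degree $n$, and that $T_1^{n-1}T_2$ has a non-zero coefficient in it. Then
\[
G=\langle\:t_1,t_2,x,y\:\mid\:w\,[x,y]=1\:\rangle
\]
has $\varrho(G)=2$ and does not have the $n$-Massey vanishing property.
\item[(ii)] If $p>n$, then for every $s\geq1$ there is a pro-$p$ group $G$ with $s$ relations and $\varrho(G)=2s$ which does not have the $n$-Massey vanishing property.
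\end{itemize}
\end{prop}

For every $p$ and $n$, the iterated commutator $w=[t_1,[t_1,\ldots,[t_1,t_2]\ldots]]$ of weight $n$ satisfies the hypothesis of (i).

\begin{proof}
(i) The form $B$ comes from $[x,y]$ alone, so it has rank $2$. Consider the sequence of length $n$
\begin{equation}\label{eq:seq}
t_1^\ast,\quad t_1^\ast+x^\ast,\quad\ldots,\quad t_1^\ast+x^\ast,\quad t_2^\ast.
\end{equation}
Every array sends $w$ to $I+cE_{1,n+1}$, where $c\neq0$ is the coefficient of $T_1^{n-1}T_2$. Any array which sends $y$ to $I$ is thus defining. If the product vanished, the images $I+P$ and $I+Q$ of $x$ and $y$ would satisfy $PQ-QP=-cE_{1,n+1}$, against Lemma~\ref{lem:rigid}.

(ii) Let $F$ be free on $t_1,t_2,x_1,y_1,\ldots,x_s,y_s$, and let $\gamma_{n+1}(F)$ be the $(n+1)$-th term of its lower central series. Since $p>n$, the Lazard correspondence identifies $F/F^p\gamma_{n+1}(F)$ with the free nilpotent Lie $\F_p$-algebra of class $n$ on generators $T_1,T_2,X_i,Y_i$. It also identifies $\U_{n+1}$ with the Lie algebra of strictly upper triangular matrices, preserving first superdiagonals.

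Choose a basis $\omega_1=1,\omega_2,\ldots,\omega_s$ of $\F_{p^s}$ over $\F_p$. Define Lie elements $\rho_1,\ldots,\rho_s$ over $\F_p$ by
\[
\Big[\sum_i\omega_iX_i,\sum_i\omega_iY_i\Big]+(\mathrm{ad}\,T_1)^{n-1}(T_2)=\sum_l\omega_l\rho_l.
\]
Lift each $\rho_l$ to $r_l\in[F,F]$, and let $G$ be the group presented by $r_1,\ldots,r_s$. The map $B$ is the pull-back of the determinant on $\F_{p^s}^2$ along a surjection $V\to\F_{p^s}^2$. So $\lambda B$ has rank $2s$ for all $\lambda\neq0$. In particular the presentation is minimal, and $\varrho(G)=2s$.

Take the sequence \eqref{eq:seq} with $x=x_1$. For any matrices with these first superdiagonals, $(\mathrm{ad}\,T_1)^{n-1}(T_2)=E_{1,n+1}$. We conclude as in (i), applying Lemma~\ref{lem:rigid} over $\F_{p^s}$ to $P=\sum\omega_iX_i$ and $Q=\sum\omega_iY_i$.
\end{proof}

\subsection{Lifting from three superdiagonals}

In the next result, all corrections are taken from a subspace $V_0$ of $V$. This will allow us to keep the matrices of some generators fixed.

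\begin{prop}\label{prop:lift}
In the setting of \S~\ref{ssec:arrays}, let $V_0\subseteq V$ be a subspace such that $\lambda B$ has rank at least $6s$ on $V_0\times V_0$ for every non-zero linear form $\lambda$ on $\F_p^s$. Let $e^0$ be an array for $\alpha_1,\ldots,\alpha_n$ with $R_{ij}(e^0)=0$ whenever $j-i\leq3$. Then there is an array $e$ for the same sequence such that
\[
R_{ij}(e)=0\qquad\text{and}\qquad e_{ij}\in e^0_{ij}+V_0\qquad\text{for all }i<j.
\]
\end{prop}

\begin{proof}
Put $\alpha_h=0$ for $h\notin\{1,\ldots,n\}$. For $h\geq1$ set
\[
N_h=\{\:v\in V_0\:\mid\:B(\alpha_{h-1},v)=0,\ B(v,\alpha_{h+2})=0\:\}.
\]
This subspace has codimension at most $2s$ in $V_0$. For $\varepsilon\in V$ consider the linear map
\[
\varphi_{h,\varepsilon}\colon V\longrightarrow\F_p^s,\qquad v\longmapsto B(\varepsilon,v)+M_3(\alpha_h,\alpha_{h+1},v).
\]
Call $\varepsilon$ an {\sl $h$-pivot} if $\varphi_{h,\varepsilon}(N_{h+2})=\F_p^s$.

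\medskip
\noindent{\sl Claim. If $N\subseteq V_0$ is a subspace of codimension at most $3s$, then every coset of $N$ in $V$ contains an $h$-pivot.}

An element $\varepsilon$ fails to be an $h$-pivot exactly when $\lambda\varphi_{h,\varepsilon}$ is zero on $N_{h+2}$ for some $\lambda\neq0$. The form $\lambda B$ has rank at least $6s-3s-2s=s$ on $N\times N_{h+2}$. So a given $\lambda$ excludes a proportion at most $p^{-s}$ of the coset. There are only $p^s-1$ non-zero forms $\lambda$, and the claim follows.

\medskip
We construct $e$ subject to
\begin{equation}\label{eq:constraint}
e_{kj}\in e^0_{kj}+N_k\qquad\text{for }k\leq j-2.
\end{equation}
By \eqref{eq:R3} and the definition of $N_k$, every such array satisfies $R_{ij}=0$ for $j-i\leq3$.

We choose the columns $j=3,\ldots,n+1$ in turn, in such a way that $R_{ij}=0$ for all $i<j$, and that $e_{j-2,j}$ is a $(j-2)$-pivot. For $j=3,4$ only the second condition needs attention, and the Claim with $N=N_{j-2}$ provides it.

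Let $j\geq5$, and suppose that the earlier columns have been chosen. For $i\leq j-4$ put $\varphi_i=\varphi_{i,e_{i,i+2}}$, so that $\varphi_i(N_{i+2})=\F_p^s$. Sorting the summands of \eqref{eq:R} by their last argument gives
\[
R_{ij}=B(\alpha_i,e_{i+1,j})+\varphi_i(e_{i+2,j})+S_{ij},
\]
where $S_{ij}$ depends only on the earlier columns and on the $e_{kj}$ with $k\geq i+3$. By \eqref{eq:constraint}, the first term equals $B(\alpha_i,e^0_{i+1,j})$, however $e_{i+1,j}$ is chosen. Hence, once the $e_{kj}$ with $k\geq i+3$ are fixed, the equation $R_{ij}=0$ can be solved for $e_{i+2,j}\in e^0_{i+2,j}+N_{i+2}$. Its solutions form a coset of $N_{i+2}\cap\Ker(\varphi_i)$, which has codimension at most $3s$ in $V_0$.

We solve these equations for $i=j-4,j-5,\ldots,1$, in this order. At the first step, the Claim allows us to choose a solution $e_{j-2,j}$ which is a $(j-2)$-pivot. Finally we put $e_{kj}=e^0_{kj}$ for $k=1,2$. No choice affects an equation solved before it, so column $j$ has the required properties.
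\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Statement (i) follows from Proposition~\ref{prop:dwyer} and Proposition~\ref{prop:lift}, applied to a minimal presentation with $V_0=V$.

For (ii), let $\alpha_1,\ldots,\alpha_n$ satisfy \eqref{eq:cup}, and put $\ell_h=B(\alpha_h,\cdot)\in V^\ast$. By (i) and \eqref{eq:R3}, it is enough to solve the linear equations
\[
(\mathrm{E}_h)\qquad\ell_h(\varepsilon_{h+1})-\ell_{h+2}(\varepsilon_h)=-M_3(\alpha_h,\alpha_{h+1},\alpha_{h+2}),\qquad1\leq h\leq n-2,
\]
in the unknowns $\varepsilon_1,\ldots,\varepsilon_{n-1}\in V$.

Suppose that there is no solution, and let $(\mathrm{E}_a),\ldots,(\mathrm{E}_b)$ be a shortest inconsistent string of consecutive equations. Some combination $\sum_{h=a}^bc_h(\mathrm{E}_h)$ has zero left-hand side and non-zero right-hand side. The first condition says that
\[
c_a\ell_{a+2}=0,\qquad c_h\ell_h=c_{h+1}\ell_{h+3}\quad(a\leq h<b),\qquad c_b\ell_b=0.
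\]
By minimality $c_a\neq0$, and so $\ell_{a+2}=0$. If $b>a+2$, then the partial sums over $a\leq h\leq a+2$ and over $a+3\leq h\leq b$ both have zero left-hand side. One of them has non-zero right-hand side, against minimality.

Hence $b\leq a+2$, and the sequence $\alpha_a,\ldots,\alpha_{b+2}$ has length at most $5$. Extend it by zeros to length $5$. The resulting product vanishes by hypothesis, and this gives a solution of $(\mathrm{E}_a),\ldots,(\mathrm{E}_b)$, a contradiction.\qed

\section{Variations of Demushkin groups}\label{sec:variations}

\subsection{Proof of Corollary~\ref{cor:F1}}

Let $G$ be in $\calF_1$. The Magnus expansion of $[x_1^q,y_1]-1$ starts with $X_1^qY_1-Y_1X_1^q$, which has degree $q+1\geq4$. Thus $s=1$ and $\varrho(G)=2d-2$. If $d=2$, the $(q+1)$-Massey vanishing property fails by Proposition~\ref{prop:sharp}--(i).

Deleting the factor $[x_1^q,y_1]$ from the relator changes neither $M_2$ nor $M_3$, and it yields a group covered by Proposition~\ref{prop:known}. So every sequence satisfying \eqref{eq:cup} is the first superdiagonal of a homomorphism $G\to\U_{n+1}/\U_{(4)}$. For $n=3$ the subgroup $\U_{(4)}$ is trivial, and we obtain the $3$-Massey vanishing property. The remaining assertions follow from Theorem~\ref{thm:A} if $d\geq3$, and from Theorem~\ref{thm:B}--(i) if $d\geq4$.\qed

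\subsection{Adding a commutator relation}\label{ssec:comm}

Let $z_1,z_2$ be two distinct generators among $x_1,\ldots,x_m$, let $r\in\Phi(F)$, and let
\begin{equation}\label{eq:tworel}
G=\langle\:x_1,\ldots,x_m\:\mid\:r=[z_1,z_2]=1\:\rangle.
\end{equation}
From now on $M_k$, $B$ and $R_{ij}$ refer to the single relator $r$. For the second relator, define
\[
\pi\colon V\longrightarrow\F_p^2,\quad v\longmapsto(v(z_1),v(z_2)),\qquad\qquad V_0=\Ker(\pi).
\]
We write $\bar v=\pi(v)$, and we denote the determinant on $\F_p^2$ by $\wedge$. If an array $e$ sends $z_1,z_2$ to $Z_1,Z_2$, then the $(i,j)$-entry of $Z_1Z_2-Z_2Z_1$ is
\[
C_{ij}(e)=\sum_{i<k<j}\bar e_{ik}\wedge\bar e_{kj}.
\]
So $e$ is defining for $G$ if and only if $R_{ij}=C_{ij}=0$ for $(i,j)\neq(1,n+1)$. It gives a homomorphism $G\to\U_{n+1}$ if and only if these equations hold for all $(i,j)$. Let $V_0^\perp\subseteq V$ be the orthogonal of $V_0$ with respect to $B$.

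\begin{prop}\label{prop:commute}
Suppose that $V_0^\perp\subseteq V_0$. If $n\geq4$ and $\langle\alpha_1,\ldots,\alpha_n\rangle$ is defined for the group \eqref{eq:tworel}, then there is an array such that $C_{ij}=0$ for all $i<j$, and $R_{ij}=0$ for $j-i\leq3$.
\end{prop}

\begin{proof}
Let $e$ be a defining array. If $\bar\alpha_1\neq0$, we obtain $C_{1,n+1}=0$ by changing $e_{2,n+1}$, which occurs only in the equations at $(1,n+1)$. If $\bar\alpha_n\neq0$, we change $e_{1n}$ instead. So assume that $\bar\alpha_1=\bar\alpha_n=0$.

On the space $W=(\F_p^2)^{n-3}$, with components indexed by $3,\ldots,n-1$, consider the non-degenerate form
\[
\omega(u,v)=\sum_{k=3}^{n-1}u_k\wedge v_k
\]
and the subspaces
\[
\begin{split}
L&=\Big\{\:u\in W\:\Big|\:\sum_{k=3}^{j-1}u_k\wedge\bar e_{kj}=0\ \text{ for }4\leq j\leq n\:\Big\},\\
L'&=\Big\{\:v\in W\:\Big|\:\sum_{k=i+1}^{n-1}\bar e_{ik}\wedge v_k=0\ \text{ for }2\leq i\leq n-2\:\Big\}.
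\end{split}
\]
They contain $u^0=(\bar e_{1k})_k$ and $v^0=(\bar e_{k,n+1})_k$, respectively.

Given $(u,v)\in L\times L'$, replace $e_{1k}$ and $e_{k,n+1}$, for $3\leq k\leq n-1$, by preimages of $u_k$ and $v_k$ under $\pi$. The new array has $C_{1,n+1}=\omega(u,v)$, and all the other $C_{ij}$ are zero. By \eqref{eq:R3}, it satisfies $R_{ij}=0$ for $j-i\leq3$ provided that the two values
\begin{equation}\label{eq:values}
c=B(e_{13},\alpha_3),\qquad c'=B(\alpha_{n-2},e_{n-1,n+1})
\end{equation}
are unchanged. We must therefore obtain $\omega(u,v)=0$ while keeping $c$ and $c'$.

\medskip
\noindent{\sl Case (a): $\alpha_3$ or $\alpha_{n-2}$ lies outside $V_0^\perp$.}
If $\alpha_3\notin V_0^\perp$, keep the last column, take $u=0$, and choose $e_{13}\in V_0$ with $B(e_{13},\alpha_3)=c$. The other possibility is symmetric.

\medskip
\noindent{\sl Case (b): $\alpha_3$ and $\alpha_{n-2}$ lie in $V_0^\perp$.}
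Now the expressions in \eqref{eq:values} depend only on $u_3$ and on $v_{n-1}$. They define linear forms $f$ on $L$ and $f'$ on $L'$, with $f(u^0)=c$ and $f'(v^0)=c'$. If $c=0$ we take $(u,v)=(0,v^0)$, and if $c'=0$ we take $(u^0,0)$. So assume that $cc'\neq0$. Then the affine hyperplanes $H=\{f=c\}$ and $H'=\{f'=c'\}$ span $L$ and $L'$.

Since $V_0^\perp\subseteq V_0$, we have $\bar\alpha_3=\bar\alpha_{n-2}=0$. Hence the equation of $L$ with $j=4$ is trivial, and so is the equation of $L'$ with $i=n-2$. Both subspaces thus have codimension at most $n-4$, and
\[
\rk(\omega|_{L\times L'})\geq2(n-3)-2(n-4)=2.
\]
If $\omega$ were constant on $H\times H'$, its restriction to $L\times L'$ would be a multiple of $f\otimes f'$, which has rank $1$. So $\omega$ is not constant on $H\times H'$. For a suitable value of one variable it is then a non-constant affine function of the other, and it takes the value $0$.
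\end{proof}

\begin{thm}\label{thm:tworel}
Let $G$ be as in \eqref{eq:tworel}. Suppose that $V_0^\perp\subseteq V_0$, and that $B$ has rank at least $6$ on $V_0\times V_0$. Then $G$ has the $n$-Massey vanishing property for all $n\geq4$.
\end{thm}

\begin{proof}
Given a defined product, let $e^0$ be an array as in Proposition~\ref{prop:commute}. Apply Proposition~\ref{prop:lift} to the single relator $r$ and the subspace $V_0$. We get an array $e$ with $R_{ij}(e)=0$ and $\bar e_{ij}=\bar e^{\,0}_{ij}$ for all $i<j$. Then $C_{ij}(e)=C_{ij}(e^0)=0$ for all $i<j$, and the product vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Let $G$ be as in \eqref{eq:F2}, and let $r$ be the Demushkin relator. As $q\neq2$, the form
\[
B(v,w)=\sum_{i=1}^d\big(v(x_i)w(y_i)-v(y_i)w(x_i)\big)
\]
is alternating and non-degenerate. Let $t_1,t_2$ be the generators paired with $z_1,z_2$ in $r$. Then $V_0^\perp$ is spanned by $t_1^\ast$ and $t_2^\ast$. So $V_0^\perp\subseteq V_0$, and $B$ has rank $2d-4$ on $V_0\times V_0$. We record two consequences.
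\begin{itemize}
\item[(1)] If $\bar\alpha\neq0$, the map $v\mapsto(B(\alpha,v),\bar\alpha\wedge\bar v)$ is onto $\F_p^2$. Indeed, its first component is non-zero on $V_0$, while its second component is non-zero and vanishes on $V_0$.
\item[(2)] If $\alpha\neq0$, then $B(\alpha,v)$ takes every value on the vectors $v$ with $\bar\alpha\wedge\bar v=0$. This follows from (1) if $\bar\alpha\neq0$, and from non-degeneracy otherwise.
\end{itemize}

The following reductions are known (see \cite[Prop.~5.10--5.11]{BQ} and \cite[\S~4]{pal}). We include the short proofs.

\begin{lem}\label{lem:reduce}
Let $n\geq3$. A defined product $\langle\alpha_1,\ldots,\alpha_n\rangle$ for $G$ vanishes in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha_h=0$ for some $h$;
\item[(b)] $\bar\alpha_1\neq0$ or $\bar\alpha_n\neq0$;
\item[(c)] some defining array has $C_{1,n+1}=0$;
\item[(d)] $\bar\alpha_h=0$ for all $h$.
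\end{itemize}
\end{lem}

\begin{proof}
Start with a defining array. In case (a), set $e_{ij}=0$ for $i\leq h<j$. In case (b), use (1) to adjust $e_{2,n+1}$ or $e_{1n}$. In case (c) we may assume that $\alpha_1\neq0$, and we use (2) to adjust $e_{2,n+1}$.

In case (d) we may assume that $z_2\notin\{x_1,y_1\}$. The quotient of $G$ by the normal closure of $z_2$ is the free product of $\Z_p$ and a Demushkin group. The classes $\alpha_h$ come from this quotient, and they satisfy \eqref{eq:cup} there because $B(\alpha_h,\alpha_{h+1})=0$. So Proposition~\ref{prop:known} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}--(i)]
For $n\geq4$ apply Theorem~\ref{thm:tworel}, since $2d-4\geq6$. For $n=3$, either Lemma~\ref{lem:reduce}--(b) applies, or $C_{14}=\bar\alpha_1\wedge\bar e_{24}+\bar e_{13}\wedge\bar\alpha_3=0$ and Lemma~\ref{lem:reduce}--(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}--(ii)]
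Suppose that $\langle\alpha_1,\ldots,\alpha_5\rangle$ is defined and does not vanish. By Lemma~\ref{lem:reduce}, all the $\alpha_h$ are non-zero, $\bar\alpha_1=\bar\alpha_5=0$, and every defining array satisfies
\begin{equation}\label{eq:C16}
C_{16}=\bar e_{13}\wedge\bar e_{36}+\bar e_{14}\wedge\bar e_{46}\neq0.
\end{equation}

We first show that {\sl every defining array has $\bar e_{13}\neq0$ and $\bar e_{46}\neq0$.} Suppose that $\bar e_{46}=0$; the other case is symmetric. Put $v=-e_{36}$. The equation $C_{26}=0$ gives $\bar\alpha_2\wedge\bar v=0$. Using (2), choose first $w$ and then $u$ in $V$ such that
\[
B(\alpha_2,v)+B(w,\alpha_5)=0,\qquad B(\alpha_1,w)+B(u,\alpha_4)=0,\qquad\bar u\wedge\bar\alpha_4=0.
\]
Add $u,w,v$ to $e_{14},e_{25},e_{36}$, respectively. These entries occur only in the equations at $(1,5)$, $(2,6)$ and $(1,6)$. Those at $(1,5)$ and $(2,6)$ are preserved, so the new array is defining. It has $\bar e_{36}=\bar e_{46}=0$, against \eqref{eq:C16}.

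Now fix a defining array $e$. If $v\in V$ satisfies $B(\alpha_2,v)=0$ and $\bar\alpha_2\wedge\bar v=0$, then adding any multiple of $v$ to $e_{36}$ gives a defining array. So \eqref{eq:C16} forces $\bar e_{13}\wedge\bar v=0$. Taking $v=\alpha_2$ and $v=\alpha_3$, we get
\[
\bar e_{13}\wedge\bar\alpha_2=\bar e_{13}\wedge\bar\alpha_3=0.
\]

If $\bar\alpha_2\neq0$, then $\bar e_{13}=c\bar\alpha_2$ for some $c\in\F_p$. Conjugating all the matrices by $I-cE_{12}$ preserves the first superdiagonal and replaces $e_{13}$ by $e_{13}-c\alpha_2$. This gives a defining array with $\bar e_{13}=0$, which is impossible. So $\bar\alpha_2=0$, and symmetrically $\bar\alpha_4=0$.

If $\bar\alpha_3\neq0$, then $\bar e_{13}=c\bar\alpha_3$ for some $c\in\F_p$. Replace $e_{13}$ by $e_{13}-c\alpha_3$. The equations at $(1,4)$ still hold, because $B$ and $\wedge$ are alternating. Also $C_{15}=\bar e_{13}\wedge\bar e_{35}=0$, whatever $e_{14}$ is. As $\alpha_4\neq0$, we can restore $R_{15}=0$ by changing $e_{14}$. Again we have a defining array with $\bar e_{13}=0$, which is impossible.

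Thus $\bar\alpha_h=0$ for all $h$, and Lemma~\ref{lem:reduce}--(d) gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}--(iii)]
For $i=1,2$ put $\epsilon_i=B(t_i^\ast,z_i^\ast)\in\{\pm1\}$, and let
\[
a=t_1^\ast-t_2^\ast,\qquad b=\epsilon_1z_1^\ast+\epsilon_2z_2^\ast.
\]
Then $\bar a=0$, $\bar b\neq0$ and $B(a,b)=0$. So the sequence $b,b,a,a,b,b$ satisfies \eqref{eq:cup}. We show that it has no defining array.

Suppose that $e$ is one. The equations $C_{14}=0$ and $C_{47}=0$ read $\bar b\wedge\bar e_{24}=0$ and $\bar e_{46}\wedge\bar b=0$. Hence $e_{24}$ and $e_{46}$ lie in $\F_pb+V_0$, which is orthogonal to $a$. By \eqref{eq:R3},
\[
R_{25}=B(b,e_{35})+M_3(b,a,a),\qquad R_{36}=B(e_{35},b)+M_3(a,a,b).
\]
Both are zero, and therefore
\begin{equation}\label{eq:cubic}
M_3(b,a,a)+M_3(a,a,b)=0.
\end{equation}

The cubic part of the Magnus expansion of $r$ is
\[
\sum_{i=1}^d\left(-X_i^2Y_i+X_iY_iX_i-Y_iX_iY_i+Y_i^2X_i\right),
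\]
with an additional term $X_1^3$ if $q=3$. That term does not contribute to \eqref{eq:cubic}, since $a(x_1)b(x_1)=0$. We find
\[
M_3(b,a,a)=0,\qquad M_3(a,a,b)=-\sum_{i=1}^2\epsilon_i\,a(t_i)^2\,b(z_i)=-2.
\]
For $p$ odd this contradicts \eqref{eq:cubic}.
\end{proof}

\end{document}
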